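\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\varnothing}
\newcommand{\upto}{\upharpoonright}
\newcommand{\Member}{\textsc{Member}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Martin-L\"of random Galton--Watson trees without potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diamondstone and Kjos-Hanssen proved that Martin-L\"of random Galton--Watson
trees with survival parameter $\frac23$ yield the same nonempty closed sets as
the model of Barmpalias et al., and that a real belongs to such a set if its
effective Hausdorff dimension exceeds $\log_2\frac32$, and only if it is at
least $\log_2\frac32$. We give a short, self-contained proof, valid for every
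computable survival parameter above $\frac12$. The models are compared through
the joint distribution of a tree and its pruning. Membership is obtained from a
first-hit inequality, with no Frostman measure and no second moment estimate.

\noindent\textbf{Keywords:} random closed sets, effective Hausdorff dimension,
percolation on trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Percolation on the binary tree detects dimension: the surviving paths can meet
a given closed set when its Hausdorff dimension is above a threshold, and almost
surely miss it when its dimension is below (Hawkes \cite{Hawkes}, Lyons
\cite{Lyons}). In the effective version of this phenomenon the given set is a
single real and the percolation is Martin-L\"of random (ML-random).

Barmpalias, Brodhead, Cenzer, Dashti and Weber \cite{BBCDW} defined ML-random
closed sets using trees without dead ends. Following \cite{DK}, we call theirs
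the \emph{Florida} model. Kjos-Hanssen \cite{K09} used Galton--Watson (GW)
trees instead. For survival parameter $2^{-\gamma}=\frac23$, the main theorem of
Diamondstone and Kjos-Hanssen \cite{DK} says that
\begin{enumerate}
\item[(i)] the two models have the same nonempty ML-random closed sets, and
hence the same members;
\item[(ii)] every member has effective Hausdorff dimension at least $\gamma$;
\item[(iii)] every real of effective Hausdorff dimension greater than $\gamma$
is a member.
\end{enumerate}

Part (ii) is a union bound, and we keep its original proof. The work lies in
(i) and (iii). In \cite{DK}, one half of (i) is proved by attaching subcritical
trees and using van Lambalgen's theorem, and the other by guessing which nodes
survive and bounding the errors. Bienvenu, Hoyrup and Shen \cite{BHS} streamlined
this: they show that the removal of dead ends is layerwise computable, and prove
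an image theorem for layerwise computable maps (see also Case and Porter
\cite{CP}). Part (iii) is deduced in \cite{DK} from Reimann's effective Frostman
theorem \cite{Reimann}, an energy estimate, and the second moment argument in
\cite{K09}. Miller and Rute \cite{MR} reach finite energy by another route,
through capacities, and then also rely on the second moment argument.

We replace these arguments by two observations.
\begin{enumerate}
\item[(i$'$)] A GW tree and its pruning have a computable \emph{joint}
distribution. Projecting the random pairs to the two coordinates gives both
halves of (i) at once. The pruning never has to be computed or approximated.
\item[(iii$'$)] If a set of strings is listed in \emph{any} order, the
distribution of the first listed string on the tree obeys a simple inequality
(Lemma \ref{hit}). For a computable listing, this inequality turns a test for
trees directly into a test for dimension.
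\end{enumerate}

Both have antecedents. The behavior of randomness under projections is folklore
\cite[Section 4.1]{BHS}, and Rute \cite{Rute} uses the measure on the graph of an
almost everywhere computable map to study computable randomness. Lemma \ref{hit}
is modeled on the first-entrance identity of Benjamini, Pemantle and Peres
\cite{BPP}, who take the leaves of a finite tree from left to right to get a
Markov chain. An effective argument must accept the strings in whatever order
they are enumerated, so we use monotonicity in place of the Markov property. The
compactness step in Theorem \ref{sufficient} is from \cite{K09}. None of the
results just mentioned is assumed in the proof of (i)--(iii).

\section{The two models agree}\label{models}

Let $\Omega=2^{<\omega}$, with the prefix order $\preceq$, and identify
$\mathcal P(\Omega)$ effectively with $2^\omega$. A tree is a prefix-closed
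subset $T$ of $\Omega$, and $[T]$ is its set of infinite paths.

A \emph{test} for a probability measure $\mu$ is a uniformly $\Sigma^0_1$
sequence $(U_n)$ with $\mu(U_n)\le2^{-n}$. A point is \emph{$\mu$-random} if it
lies outside $\bigcap_nU_n$ for every test. We use three textbook facts
\cite{DH}.
\begin{itemize}
\item A computable measure has a \emph{universal} test, whose intersection is
the set of all nonrandom points.
\item For a computable measure, random points avoid all null $\Pi^0_1$ classes,
and so belong to all $\Pi^0_2$ classes of measure one.
\item By compactness, the inclusion of a clopen set in a $\Sigma^0_1$ class is a
computably enumerable (c.e.) relation.
\end{itemize}

Fix a computable $\gamma$ with $0\le\gamma<1$, and put $p=2^{-\gamma}$.

\begin{df}[GW model]
Under the measure $\lambda$ on $\mathcal P(\Omega)$, the strings enter a set $S$
independently, each with probability $p$. Let
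\begin{align*}
G(S)&=\{\sigma:\tau\in S\text{ for all }\tau\preceq\sigma\},\qquad
\Gamma_S=[G(S)],\\
G_\infty(S)&=\{\sigma:\sigma\text{ has an extension in }\Gamma_S\}.
\end{align*}
A closed set is \emph{GW-random} if it is $\Gamma_S$ for some $\lambda$-random
$S$.
\end{df}

\begin{df}[Florida model]
A code $z\in3^\omega$ grows a tree $T_z$ from the root. The nodes are visited in
length-lexicographic order, and the $i$th node receives only its left child,
only its right child, or both, according as $z(i)$ is $0$, $1$ or $2$. Let the
digits be independent, with respective probabilities $1-p$, $1-p$, $2p-1$, and
let $\varphi$ be the distribution of $T_z$. A closed set is \emph{Florida
random} if it is $[T_z]$ for some random $z$.
\end{df}

For $p=\frac23$ the digits are uniform, and this is the definition in
\cite{BBCDW}.

In the next lemma each of $X$, $Y$ is $2^\omega$ or $3^\omega$.

\begin{lem}\label{graph}
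Let $\mu$ be a probability measure on $X$, and let $f:X\to Y$ be a Borel map with
$\Pi^0_2$ graph. Suppose that the distribution $\rho$ of $(x,f(x))$ is
computable, and let $\nu$ be the distribution of $f(x)$. Then $f$ maps the set of
$\mu$-random points onto the set of $\nu$-random points.
\end{lem}

\begin{proof}
We claim that $x$ is $\mu$-random iff $(x,y)$ is $\rho$-random for some $y$. If
$x$ fails a $\mu$-test $(V_n)$, then each $(x,y)$ fails the $\rho$-test
$(V_n\times Y)$. Conversely, let $(U_n)$ be a universal $\rho$-test and put
\[
V_n=\{x':\{x'\}\times Y\subseteq U_n\}.
\]
These classes are uniformly $\Sigma^0_1$ by compactness, and
$\mu(V_n)=\rho(V_n\times Y)\le2^{-n}$. If no pair $(x,y)$ is random, then $x$
fails this test.

By symmetry, $y$ is $\nu$-random iff $(x,y)$ is $\rho$-random for some $x$.
Finally, every $\rho$-random pair satisfies $y=f(x)$, since the graph of $f$ is a
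$\Pi^0_2$ class of $\rho$-measure one.
\end{proof}

The hypotheses hold when $\mu$ is computable and $f$ is total computable. Thus
the $\varphi$-random sets are exactly the trees $T_z$ with $z$ random. We now
check them for the discontinuous map $G_\infty$. The distributional part of the
calculation is classical.

Call $\sigma$ \emph{live} if it has an infinite extension $x$ with
$x\upto k\in S$ for all $k\ge|\sigma|$. This event depends only on the bits of
$S$ at extensions of $\sigma$, and its probability $\theta$ is the same for all
$\sigma$. A string is in $G_\infty(S)$ iff it is live and its proper prefixes are
in $S$.

\begin{lem}\label{survival}
$p(1-\theta)=1-p$ and $p\theta=2p-1$. In particular, $\theta$ is positive and
computable.
\end{lem}

\begin{proof}
Let $e_n$ be the probability that $G(S)$ has no string of length $n$. Then
$e_0=1-p$ and $e_{n+1}=1-p+pe_n^2$, and $e_n$ increases to $1-\theta$ by
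K\"onig's lemma. The fixed points of the recursion are $(1-p)/p$ and $1$, and by
induction $e_n\le(1-p)/p<1$. Hence $1-\theta=(1-p)/p$.
\end{proof}

\begin{lem}\label{joint}
The distribution of $(S,G_\infty(S))$ under $\lambda$ is computable. The
distribution of $G_\infty(S)$ is $\nu=(1-\theta)\delta_\nil+\theta\varphi$, where
$\delta_\nil$ is the point mass at the empty tree.
\end{lem}

\begin{proof}
Fix $n$. The events ``$\sigma\in S$'' for $|\sigma|<n$ and ``$\sigma$ is live''
for $|\sigma|=n$ are mutually independent, with computable probabilities $p$ and
$\theta$. Their truth values effectively determine both $S$ and $G_\infty(S)$
below level $n$: a string there is in $G_\infty(S)$ iff it has a live extension
of length $n$ whose proper prefixes are in $S$. This proves the first assertion.

The tree $G_\infty(S)$ has no dead ends, and is empty with probability
$1-\theta$. Let $t$ be a nonempty finite tree whose leaves all have length $n$.
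Say $u$ of its nodes have one child and $b$ have two, so that it has $b+1$
leaves. Then $G_\infty(S)$ agrees with $t$ through level $n$ iff the $u+b$
internal nodes are in $S$, the $b+1$ leaves are live, and the $u$ missing
children of internal nodes are not live. These conditions involve disjoint sets
of bits, so the probability is
\[
p^{u+b}\,\theta^{b+1}(1-\theta)^u=\theta\,(1-p)^u(2p-1)^b .
\]
This is $\theta$ times the probability that $T_z$ agrees with $t$ through level
$n$.
\end{proof}

\begin{thm}\label{equivalence}
The nonempty trees $G_\infty(S)$ with $S$ $\lambda$-random are exactly the trees
$T_z$ with $z$ random. Hence a nonempty closed set is GW-random iff it is Florida
random.
\end{thm}

\begin{proof}
By K\"onig's lemma the relation $\sigma\in G_\infty(S)$ is $\Pi^0_1$, so the
graph
\[
\{(S,H):(\forall\sigma)\,(\sigma\in H\leftrightarrow\sigma\in G_\infty(S))\}
\]
is $\Pi^0_2$. By Lemmas \ref{graph} and \ref{joint}, $G_\infty$ maps the
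$\lambda$-random sets onto the $\nu$-random sets. Let $C$ be the clopen class of
sets containing the root; a tree is nonempty iff it is in $C$. On $C$ we have
$\nu=\theta\varphi$, so an element of $C$ is $\nu$-random iff it is
$\varphi$-random (intersect a test with $C$ and shift its index). The
$\varphi$-random sets are the trees $T_z$ with $z$ random, and
$\Gamma_S=[G_\infty(S)]$.
\end{proof}

\begin{rem}
In \cite{DK} the Florida model is presented by a measure $\lambda^*_\gamma$,
which chooses children independently for every string, on the tree or not. The
tree grown from the root by these choices is a total computable function of them
and has distribution $\varphi$. By Lemma \ref{graph}, that presentation gives the
same random closed sets as the ternary codes.
\end{rem}

\section{Belonging to a random closed set}\label{members}

As in \cite{DK}, a real is a $\Member_\gamma$ if it lies in some GW-random closed
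set. By Theorem \ref{equivalence} we could equally well say ``Florida random''.

For $0\le s\le1$ and $V\subseteq\Omega$, let
$\wt_s(V)=\sum_{\sigma\in V}2^{-s|\sigma|}$. A uniformly c.e.\ sequence of sets
$V_n\subseteq\Omega$ is an \emph{$s$-test} if $\wt_s(V_n)\le2^{-n}$, and a
\emph{strong $s$-test} if this bound holds for every prefix-free subset of $V_n$.
A real is \emph{(strongly) $s$-random} if for each (strong) $s$-test there is an
$n$ such that it has no prefix in $V_n$. For effective Hausdorff dimension
\cite{Lutz} we take the same definition as \cite{DK} (see \cite{RS}):
\[
\dim^1_H(x)=\sup\{s:x\text{ is $s$-random}\}.
\]
Note that $\lambda\{S:\sigma\in G(S)\}=p^{|\sigma|+1}$.

\begin{thm}\label{necessary}
If $x$ is a $\Member_\gamma$, then $x$ is strongly $\gamma$-random, and so
$\dim^1_H(x)\ge\gamma$.
\end{thm}

\begin{proof}[Proof \textup{(from \cite{DK})}]
Given a strong $\gamma$-test $(V_n)$, let $E_n=\{S:G(S)\cap V_n\ne\nil\}$. A tree
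that meets $V_n$ also meets the prefix-free set $V_n'$ of its minimal elements.
Therefore
\[
\lambda(E_n)\le\sum_{\sigma\in V_n'}p^{|\sigma|+1}\le\wt_\gamma(V_n')\le2^{-n},
\]
and $(E_n)$ is a $\lambda$-test. If $x\in\Gamma_S$ with $S$ random, then
$S\notin E_n$ for some $n$, and $x$ has no prefix in $V_n$. Every $\gamma$-test
is a strong $\gamma$-test, so $x$ is also $\gamma$-random.
\end{proof}

For the other direction we need one probabilistic estimate.

\begin{lem}[First hit]\label{hit}
Let $w_0,w_1,\dots$ be a finite or infinite list of strings. Put
\[
A_j=\{S:w_j\in G(S)\text{ and }w_i\notin G(S)\text{ for all }i<j\},\qquad
m(\sigma)=\sum_{j:\ \sigma\preceq w_j}\lambda(A_j).
\]
If a real $x$ has a prefix on the list, then
\[
\sum_{k=0}^\infty\frac{m(x\upto k)}{p^{k+1}}\ge1 .
\]
\end{lem}

\begin{proof}
Force $x$ onto the tree by setting $S^x=S\cup\{x\upto k:k\in\omega\}$. Then
$G(S^x)$ always contains a listed string, so $S^x$ always lies in some $A_j$.

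Fix $j$, and let $k_j$ be the length of the longest common prefix of $x$ and
$w_j$. We claim that
\[
S^x\in A_j\quad\text{and}\quad x\upto k_j\in G(S)
\qquad\Longrightarrow\qquad S\in A_j .
\]
Indeed, the prefixes of $w_j$ off $x$ are in $S$ by the first condition, and
those along $x$ are in $S$ by the second. No earlier $w_i$ is in $G(S)$, because
$G(S)\subseteq G(S^x)$.

The first condition depends only on the bits of $S$ off $x$, and the second only
on the bits along $x$. So they are independent, and
$\lambda\{S:S^x\in A_j\}\cdot p^{k_j+1}\le\lambda(A_j)$. Summing over $j$ and
grouping the terms by the value of $k_j$, we obtain
\[
1\le\sum_j\lambda\{S:S^x\in A_j\}\le\sum_j\frac{\lambda(A_j)}{p^{k_j+1}}
\le\sum_k\frac{m(x\upto k)}{p^{k+1}}.\qedhere
\]
\end{proof}

\begin{thm}\label{sufficient}
If $\dim^1_H(x)>\gamma$, then $x$ is a $\Member_\gamma$.
\end{thm}

\begin{proof}
Suppose $x$ is not a $\Member_\gamma$. Let $(U_n)$ be a universal $\lambda$-test,
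and consider the uniformly c.e.\ sets
\[
W_n=\bigl\{w:\{S:w\in G(S)\}\subseteq U_n\bigr\}.
\]
The clopen classes $\{S:x\upto k\in G(S)\}$ decrease to $\{S:x\in\Gamma_S\}$,
which has no random element and so lies inside $U_n$. By compactness, $x$ has a
prefix in $W_n$.

Apply Lemma \ref{hit} to $W_n$, listed in order of enumeration, and call the
resulting function $m_n$. Each $A_j$ is a clopen class that we can find once
$w_j$ has appeared, so the numbers $m_n(\sigma)$ are lower semicomputable,
uniformly in $n$ and $\sigma$. The $A_j$ are disjoint subsets of $U_n$, so
\begin{equation}\label{level}
\sum_{|\sigma|=k}m_n(\sigma)\le2^{-n}\qquad\text{for every }k.
\end{equation}
The sets
\[
V_n=\Bigl\{\sigma:m_n(\sigma)>\frac{p^{|\sigma|+1}}{(|\sigma|+2)^2}\Bigr\}
\]
are uniformly c.e. Since $\sum_{k\ge0}(k+2)^{-2}<1$, Lemma \ref{hit} shows that
$x$ has a prefix in every $V_n$. For $s>\gamma$, \eqref{level} gives
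\[
\wt_s(V_n)\le\sum_{\sigma\in\Omega}2^{-s|\sigma|}\,
\frac{(|\sigma|+2)^2}{p^{|\sigma|+1}}\,m_n(\sigma)
\le\frac{2^{-n}}{p}\sum_{k=0}^\infty(k+2)^2\,2^{-(s-\gamma)k}.
\]
The last series converges, so $(V_{n+c})_n$ is an $s$-test for a suitable
constant $c$. Thus $x$ is not $s$-random for any $s>\gamma$, and
$\dim^1_H(x)\le\gamma$.
\end{proof}

Theorems \ref{equivalence}, \ref{necessary} and \ref{sufficient} together give
the main theorem of \cite{DK}, which is the case $\gamma=\log_2\frac32$ of the
following.

\begin{thm}\label{main}
Let $\gamma\in[0,1)$ be computable. For survival parameter $2^{-\gamma}$, the
nonempty GW-random closed sets are exactly the Florida random closed sets, and
for every real $x$,
\[
\dim^1_H(x)>\gamma\ \Longrightarrow\ x\text{ lies in such a set}
\ \Longrightarrow\ \dim^1_H(x)\ge\gamma .
\]
\end{thm}

\section{Two complements}

\subsection{Reals at the threshold}

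The same argument gives a criterion that is sensitive to more than dimension. A
\emph{semimeasure} is a function $\eta:\Omega\to[0,1]$ with
$\eta(\sigma)\ge\eta(\sigma0)+\eta(\sigma1)$. Let $M$ be Levin's lower
semicomputable semimeasure, which dominates every other one up to a constant
factor, and let $KM=-\log_2M$.

\begin{cor}
If $\sum_k2^{\gamma k-KM(x\upto k)}<\infty$, then $x$ is a $\Member_\gamma$.
\end{cor}

\begin{proof}
Suppose $x$ is not a $\Member_\gamma$, and take $m_n$ from the proof of Theorem
\ref{sufficient}. By its definition and \eqref{level}, $\eta=\sum_{n\ge1}m_n$ is
a lower semicomputable semimeasure. Summing Lemma \ref{hit} over $n$ gives
$\sum_k2^{\gamma k}\eta(x\upto k)=\infty$, and the same then holds for $M$.
\end{proof}

This criterion is due to Miller and Rute \cite{MR}. They show, for
$0<\gamma<1$, that its hypothesis is equivalent to $\gamma$-energy randomness,
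which implies membership by \cite{K09,DK}.

\subsection{Noncomputable parameters}

All of our proofs relativize to an oracle for $p$. The computability of $\gamma$
is left tacit in \cite{DK}, but it cannot simply be dropped from Theorem
\ref{sufficient}. Kjos-Hanssen \cite{K10} showed that a sequence passing all
unrelativized tests for the Bernoulli measure with parameter $p$ also passes all
tests relative to $p$. Choose $p\in(\frac12,1)$ whose binary expansion $x$ is
ML-random, so that $\dim^1_H(x)=1>\gamma$. The classes
$\{S:x\upto k\in G(S)\}$ have measure $p^{k+1}$, and a subsequence of them is a
test relative to $p$. Hence $x$ is not a $\Member_\gamma$.

\begin{thebibliography}{99}

\bibitem{BBCDW} G. Barmpalias, P. Brodhead, D. Cenzer, S. Dashti and R. Weber,
\emph{Algorithmic randomness of closed sets}, J. Logic Comput. \textbf{17}
(2007), 1041--1062.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, \emph{Martin capacity for
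Markov chains}, Ann. Probab. \textbf{23} (1995), 1332--1346.

\bibitem{BHS} L. Bienvenu, M. Hoyrup and A. Shen, \emph{Layerwise computability
and image randomness}, Theory Comput. Syst. \textbf{61} (2017);
arXiv:1607.04232.

\bibitem{CP} A. Case and C. P. Porter, \emph{The intersection of algorithmically
random closed sets and effective dimension}, arXiv:2103.03965.

\bibitem{DK} D. Diamondstone and B. Kjos-Hanssen, \emph{Martin-L\"of randomness
and Galton--Watson processes}, Ann. Pure Appl. Logic \textbf{163} (2012),
519--529; arXiv:1408.2875.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic randomness and
complexity}, Springer, New York, 2010.

\bibitem{Hawkes} J. Hawkes, \emph{Trees generated by a simple branching process},
J. London Math. Soc. (2) \textbf{24} (1981), 373--384.

\bibitem{K09} B. Kjos-Hanssen, \emph{Infinite subsets of random sets of
integers}, Math. Res. Lett. \textbf{16} (2009), 103--110; arXiv:1408.2881.

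\bibitem{K10} B. Kjos-Hanssen, \emph{The probability distribution as a
computational resource for randomness testing}, J. Log. Anal. \textbf{2} (2010).

\bibitem{Lutz} J. H. Lutz, \emph{The dimensions of individual strings and
sequences}, Inform. and Comput. \textbf{187} (2003), 49--79.

\bibitem{Lyons} R. Lyons, \emph{Random walks, capacity and percolation on trees},
Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{MR} J. S. Miller and J. Rute, \emph{Energy randomness}, Israel J. Math.
\textbf{227} (2018); arXiv:1509.00524.

\bibitem{Reimann} J. Reimann, \emph{Effectively closed sets of measures and
randomness}, Ann. Pure Appl. Logic \textbf{156} (2008), 170--182.

\bibitem{RS} J. Reimann and F. Stephan, \emph{Effective Hausdorff dimension},
Logic Colloquium '01, Lect. Notes Log. \textbf{20}, Assoc. Symbol. Logic, 2005.

\bibitem{Rute} J. Rute, \emph{When does randomness come from randomness?},
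Theoret. Comput. Sci. \textbf{635} (2016); arXiv:1508.05082.

\end{thebibliography}

\end{document}
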